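\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\sr}{\operatorname{sr}}
\newcommand{\U}{{\rm U}}
\newcommand{\M}{{\mathbb M}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\Ball}{{\mathbb D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sect}[1]{\par\bigskip\medskip\noindent{\bf #1}\par\nobreak\bigskip}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\ }
\newcommand{\step}[1]{\par\medskip\noindent{\it #1}\ }
\begin{document}

\begin{center}
{\Large\bf Two-Sided Stable Range One and the\\[3pt]
Higher Stable Ranges of Ring Elements}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Khurana and Lam proved that an element $a$ of a ring $R$ has right stable
range one iff it has left stable range one. We show that either condition
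implies a two-sided one: if $aR+tR=R=Ra+Rs$, then $a+tbs$ is a unit for
some $b\in R$. In \S2 this is proved for rectangular matrices and for many
target sets besides the units. In \S3 it is proved with $b$ confined to
any conjugation-invariant set of stable range one elements, such as the
units, the idempotents or the unit-regular elements. In \S4 we determine
how far the symmetry extends to higher stable ranges: the right and left
stable ranges of an element can be $(m,n)$ iff $m=n=1$ or
$2\le m,n\le\infty$. In \S5 we show that their difference is unbounded
even for $3\times3$ matrices over commutative noetherian domains.
\end{abstract}

\sect{\S1. \ Introduction}

The stable range $\sr(R)$ of a ring $R$, introduced by Bass [Ba], can be
defined with rows or with columns, and Vaserstein [Va$_1$] showed that the
two definitions give the same number. For stable range one, Khurana and
Lam [KL$_1$] attached the condition to individual elements.

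\head{Definition 1.1.} An element $a\in R$ has {\it right stable range
one}, written $\sr(a)=1$, if $a+tR$ contains a unit whenever $aR+tR=R$. It
has {\it left stable range one}, written $\sr'(a)=1$, if $a+Rs$ contains a
unit whenever $Ra+Rs=R$.

\bigskip
The Symmetry Theorem of Khurana and Lam [KL$_2$: Theorem 3.1] says that
these two properties are equivalent. For such $a$, $t$ and $s$, it provides
a unit in $a+tR$ and a possibly different unit in $a+Rs$. Our first
result provides a single unit in the subset $a+tRs$ of their intersection.

\head{Theorem 1.2.} {\it For an element $a$ of any ring $R$, the following
are equivalent\/}:

\medskip\noindent
(1) $\sr(a)=1$.\\
(2) $\sr'(a)=1$.\\
(3) {\it If $aR+tR=R=Ra+Rs$, then $a+tbs$ is a unit for some $b\in R$.}

\bigskip
The proof, given in \S2, is short and rests on the ``Super Jacobson's
Lemma'' of [KL$_2$]. It works for rectangular matrices, with the units
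replaced by any set closed under stable association. One consequence is
that the left and right closures of the set of quasi-invertible elements
always coincide, a point left open by Ara, Pedersen and Perera [APP].

In \S3 the multiplier $b$ is required to lie in a given set
$\Sigma\subseteq R$. Romaniv [Ro: Theorem 2.5] recently proved left-right
symmetry for unit-regular multipliers when the condition is imposed on
all elements of $R$. We obtain the analogue of Theorem 1.2 for a single
element whenever $\Sigma$ is a conjugation-invariant set of stable range
one elements, and for the whole ring when $\Sigma$ is arbitrary. This
requires a further argument, since for general $\Sigma$ the element-wise
symmetry is false.

It is then natural to ask for an element-wise form of Vaserstein's theorem
in every stable range. Fixing the first entry of the row in Bass's
condition extends Definition 1.1 to two invariants
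$\sr(a),\sr'(a)\in\{1,2,\dots,\infty\}$, each with supremum $\sr(R)$; see
Definition 4.1. In \S4 we find all relations between them. The Symmetry
Theorem turns out to be the only one.

\head{Theorem 1.3.} {\it Let $1\le m,n\le\infty$. There is a ring element
$a\in R$ with $\sr(a)=m$ and $\sr'(a)=n$ iff $m=n=1$ or $m,n\ge2$. In
these cases, $a$ can be chosen von Neumann regular, and $R$ can be chosen
to be a stably finite algebra over any given field, with
$\sr(R)=\max\{m,n\}$.}

\bigskip
By [KL$_2$: Corollary 3.10], transposition of matrices over a commutative
ring preserves stable range one. In \S5 we show that higher stable ranges
are not symmetric even in this setting.

\head{Theorem 1.4.} {\it For every integer $n\ge3$, there are a commutative
noetherian domain $S$ and a von Neumann regular matrix $A\in\M_3(S)$ with}
$$\sr(A)=n\qquad\text{\it and}\qquad \sr'(A)=\sr(A^T)=2n-2 .$$

Two questions that we have not settled are stated in \S6.

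All rings are associative with identity. We write $\U(R)$ for the unit
group of $R$ and $\M_{m,n}(R)$ for the set of $m\times n$ matrices. Modules
are right modules, with maps acting on the left. Two elements or matrices
$c,d$ are {\it equivalent\/} if $d=ucv$ with $u,v$ invertible (and square),
and $c$ is {\it regular\/} if $c=cxc$ for some $x$. A ring is {\it stably
finite\/} if all one-sided invertible square matrices over it are
invertible. ``Jacobson's Lemma'' refers to the fact that $1-xy\in\U(R)$
iff $1-yx\in\U(R)$.

\sect{\S2. \ The Two-Sided Symmetry Theorem and Its Applications}

Matrices $C,D\in\M_{m,n}(R)$ are {\it stably associated\/} if
$\diag(I_r,C)$ and $\diag(I_r,D)$ are equivalent for some $r\ge0$. We call
a subset $\E\subseteq\M_{m,n}(R)$ {\it saturated\/} if it is closed under
this relation.

\head{Example 2.1.} Viewed as maps $R^n\to R^m$, stably associated
matrices have isomorphic kernels and isomorphic cokernels. So the
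invertible matrices form a saturated set, as do the right invertible
matrices. The same holds for the regular matrices, which are those with
projective cokernel, and for the left invertible matrices, which are the
regular ones with zero kernel.

\bigskip
The next lemma is the rectangular form of Super Jacobson's Lemma
[KL$_2$: Lemma 3.2], whose unit case is due to Menal and Moncasi [MM]. The
proof uses the matrix identity [KL$_2$: (3.3)].

\head{Lemma 2.2.} {\it For $A,B\in\M_{m,n}(R)$ and $X\in\M_{n,m}(R)$, the
matrices $A+(I_m-AX)B$ and $A+B(I_n-XA)$ are stably associated.}

\head{Proof.} We have
$$\begin{pmatrix}I_m&-B\\ I_m-AX&A\end{pmatrix}
\begin{pmatrix}I_m&0\\ X&I_n\end{pmatrix}
=\begin{pmatrix}I_m-BX&-B\\ I_m&A\end{pmatrix}.$$
Block elimination brings the first matrix to
$\diag(I_m,\,A+B-AXB)$. After a switch of block rows, it brings the last
matrix to $\diag(I_m,\,-(A+B-BXA))$. \qed

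\bigskip
Fix $A\in\M_{m,n}(R)$. We say that $T\in\M_{m,p}(R)$ is {\it right
comaximal\/} with $A$ if $AX+TP=I_m$ for some matrices $X,P$, and that
$S\in\M_{q,n}(R)$ is {\it left comaximal\/} with $A$ if $YA+QS=I_n$ for
some $Y,Q$. Theorem 1.2 follows from the case $m=n=1$, $\E=\U(R)$ of the
next result.

\head{Two-Sided Symmetry Theorem 2.3.} {\it For $A\in\M_{m,n}(R)$ and a
saturated set $\E\subseteq\M_{m,n}(R)$, the following are equivalent\/}:

\medskip\noindent
(1) {\it For every $T\in\M_m(R)$ right comaximal with $A$, there is a
matrix $B$ with $A+TB\in\E$.}\\
(2) {\it For every $S\in\M_n(R)$ left comaximal with $A$, there is a
matrix $B$ with $A+BS\in\E$.}\\
(3) {\it For all $p,q\ge1$, every $T\in\M_{m,p}(R)$ right comaximal with
$A$, and every $S\in\M_{q,n}(R)$ left comaximal with $A$, there is a
matrix $B\in\M_{p,q}(R)$ with $A+TBS\in\E$.}

\head{Proof.} Taking $S=I_n$ or $T=I_m$ in (3) gives (1) or (2). For the
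converses, write $AX+TP=I_m$ and $YA+QS=I_n$. For $B\in\M_{m,n}(R)$, put
$$C(B):=A+(I_m-AX)\,B\,(I_n-YA)=A+T\,(PBQ)\,S .$$
It suffices to find $B$ with $C(B)\in\E$. Let $Z=X+Y-YAX$. Lemma 2.2,
applied to the triple $A,\ (I_m-AX)B,\ Y$, shows that $C(B)$ is stably
associated with
$$A+(I_m-AY)(I_m-AX)B=A+(I_m-AZ)B .$$
Applied to the triple $A,\ B(I_n-YA),\ X$, it shows that $C(B)$ is stably
associated with
$$A+B(I_n-YA)(I_n-XA)=A+B(I_n-ZA).$$
Now $I_m-AZ$ is right comaximal with $A$, and $I_n-ZA$ is left comaximal
with $A$. Under (1) or (2), we can therefore choose $B$ so that one of
these two matrices lies in $\E$. Then $C(B)\in\E$. \qed

\head{Corollary 2.4.} {\it Let $\sr(a)=1$, let $K$ be a right ideal and let
$L$ be a left ideal of $R$. Then $a+KL$ contains a unit iff
$aR+K=R=Ra+L$.}

\head{Proof.} Necessity follows from $KL\subseteq K\cap L$. For
sufficiency, choose $t\in K$ and $s\in L$ with $aR+tR=R=Ra+Rs$, and apply
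Theorem 1.2. \qed

\head{Example 2.5.} It is essential that the two constraints lie on
opposite sides. Let $R=\M_2(k)$ for a field $k$, and let $a=E_{11}$, so
that $\sr(a)=1$. The right ideals $K_1=E_{22}R$ and $K_2=(E_{12}+E_{22})R$
satisfy $aR+K_i=R$. But $K_1\cap K_2=0$, so no unit lies in both $a+K_1$
and $a+K_2$.

\bigskip
For a second application, write $x\perp y$ if $xRy=0=yRx$. Following
[APP], an element $u$ is {\it quasi-invertible\/} if $(1-ux)\perp(1-yu)$
for some $x,y\in R$, and $R_q^{-1}$ is the set of such elements. The set
${\rm cr}(R_q^{-1})$ consists of the elements $a$ such that $a+tR$ meets
$R_q^{-1}$ whenever $aR+tR=R$, and ${\rm cl}(R_q^{-1})$ is its left-handed
analogue. It is proved in [APP] that one of these sets is all of $R$ iff
the other is, and the authors remark that they have no reason to expect
equality in general.

\head{Corollary 2.6.} {\it In every ring,
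${\rm cl}(R_q^{-1})={\rm cr}(R_q^{-1})$.}

\head{Proof.} By Theorem 2.3, it suffices to show that $R_q^{-1}$ is
saturated. Suppose $(1-ux)\perp(1-yu)$, and put $v=x+y-xuy$. Then
$u-uvu=(1-ux)u(1-yu)=0$. Moreover $1-uv=(1-ux)(1-uy)$ and
$1-vu=(1-xu)(1-yu)$, so $(1-uv)\perp(1-vu)$. Now whenever $u=uvu$, left
multiplication by $u$ has kernel $(1-vu)R$ and cokernel isomorphic to
$(1-uv)R$. Hence $u$ is quasi-invertible iff it is regular and there are
no nonzero homomorphisms, in either direction, between its kernel and its
cokernel. By Example 2.1, this condition defines a saturated set. \qed

\head{Remark 2.7.} If $m=1$ and $\E$ is the set of right invertible rows,
condition (1) of Theorem 2.3 is Bass's $n$-th condition for the single row
$A$. So in every stable range there is a symmetry theorem for individual
{\it rows}. Note that the target set $\E$ is the same in (1) and (2). If
right invertibility is replaced by left invertibility on one side, the
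rectangular conditions need not agree, as Siddique [Si] points out for
skew corners.

\sect{\S3. \ Stable Range One With Prescribed Multipliers}

Let $\Sigma\subseteq R$. We say that $a\in R$ is {\it right
$\Sigma$-stable\/} if, whenever $aR+tR=R$, some $b\in\Sigma$ makes $a+tb$ a
unit. {\it Left $\Sigma$-stable\/} elements are defined symmetrically. We
call $a$ {\it two-sided $\Sigma$-stable\/} if, whenever $aR+tR=R=Ra+Rs$,
some $b\in\Sigma$ makes $a+tbs$ a unit. The last property implies the other
two. The units and the idempotents are the classical choices of $\Sigma$;
see [GM] and [Ch].

In [KL$_2$: Remark 3.11], left-right symmetry is asserted for units,
idempotents, regular elements and squares, by appeal to the proof of the
Symmetry Theorem. That proof does compare the two conditions for the
special elements $t=1-ax$ and $s=1-xa$; for units, this comparison was made
earlier by C\u{a}lug\u{a}reanu [Ca]. However, the passage to a general $t$,
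with $ax+ty=1$, replaces the multiplier $b$ by $yb$, which may lie outside
$\Sigma$. The following example shows that some property of $\Sigma$ has
to be used.

\head{Example 3.1.} Suppose $R$ contains a left invertible nonunit $s$, and
let $\Sigma$ be the set of left invertible elements. This set is invariant
under conjugation and consists of regular elements. The element $0$ is
right $\Sigma$-stable, since $tb=1$ forces $b\in\Sigma$. It is not left
$\Sigma$-stable: if $bs\in\U(R)$ with $b\in\Sigma$, then $b$ is invertible
on both sides, and $s$ would be a unit.

\bigskip
We need two lemmas. The first converts a two-sided problem for $a$ into a
right-handed problem for another element. For $t=1$, a similar
substitution occurs in the proof of [Ro: Theorem 2.5].

\head{Lemma 3.2.} {\it Let $\sr(a)=1$ and $aR+tR=R=Ra+Rs$. Then
$a=u(1-cs)$ for some $u\in\U(R)$ and $c\in R$. The elements
$\hat a=1-sc$ and $\hat t=su^{-1}t$ satisfy $\hat aR+\hat tR=R$, and for
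every $b\in R$,}
$$a+tbs\in\U(R)\iff\hat a+\hat tb\in\U(R).$$

\head{Proof.} By Theorem 1.2, $u:=a+c_0s$ is a unit for some $c_0$, and we
take $c=u^{-1}c_0$. Since $\hat as=su^{-1}a$, the right ideal
$\hat aR+\hat tR$ contains $su^{-1}(aR+tR)=sR$. It therefore contains
$\hat a+sc=1$. The last assertion is Jacobson's Lemma, because
$$u^{-1}(a+tbs)=1-(c-u^{-1}tb)\,s,\qquad
\hat a+\hat tb=1-s\,(c-u^{-1}tb).\eqno\qed$$

\head{Lemma 3.3.} {\it If $\sr(b)=1$, then $1-xb$ and $1-bx$ are
equivalent for every $x\in R$.}

\head{Proof.} Choose $z$ such that $v=b+(1-bx)z$ is a unit. By Lemma 2.2,
$v'=b+z(1-xb)$ is also a unit, and $v(1-xb)=(1-bx)v'$. \qed

\head{Multiplier Theorem 3.4.} {\it Let $\Sigma\subseteq R$ be a set of
stable range one elements that is invariant under conjugation by units.
For any $a\in R$, right, left and two-sided $\Sigma$-stability are
equivalent.}

\head{Proof.} By Theorem 1.2, the hypothesis on $\Sigma$ also holds in
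$R^{\rm op}$. So it suffices to prove that a right $\Sigma$-stable element
$a$ is two-sided $\Sigma$-stable.

First, every element $v_1av_2$ with $v_1,v_2\in\U(R)$ is right
$\Sigma$-stable. Indeed, if $v_1av_2R+tR=R$, then
$a+(v_1^{-1}tv_2^{-1})b$ is a unit for some $b\in\Sigma$, and hence so is
$v_1av_2+t(v_2^{-1}bv_2)$.

Now let $aR+tR=R=Ra+Rs$, and take $u,c,\hat a$ as in Lemma 3.2. We claim
that $\hat a$ is equivalent to $a$. The element $a_1=1-cs=u^{-1}a$ is
right $\Sigma$-stable, and $a_1R+cR=R$. So there is $b\in\Sigma$ such that
$$w:=a_1+cb=1-c(s-b)\in\U(R).$$
By Jacobson's Lemma, $w':=1-(s-b)c=\hat a+bc$ is a unit. Since $wc=cw'$,
we may put $x=w^{-1}c=cw'^{-1}$. Then
$$a_1=w(1-xb),\qquad\hat a=(1-bx)w' .$$
As $\sr(b)=1$, Lemma 3.3 proves the claim. Thus $\hat a$ is right
$\Sigma$-stable, and Lemma 3.2 gives $b'\in\Sigma$ with $a+tb's\in\U(R)$.
\qed

\bigskip
Unit-regular elements and their products have stable range one
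[KL$_2$: Theorem 4.5]. So Theorem 3.4 applies when $\Sigma$ is the set of
units, of idempotents, of unit-regular elements, or of products of
idempotents. For the ring as a whole, no hypothesis on $\Sigma$ is needed.

\head{Theorem 3.5.} {\it Let $\Sigma$ be any subset of $R$. If all elements
of $R$ are right $\Sigma$-stable, or all are left $\Sigma$-stable, then all
are two-sided $\Sigma$-stable.}

\head{Proof.} In the first case, the element $\hat a$ of Lemma 3.2 is right
$\Sigma$-stable by hypothesis, and that lemma gives the conclusion. For
the second case, pass to $R^{\rm op}$. \qed

\sect{\S4. \ Higher Stable Ranges Via Projective Modules}

A row over $R$ is {\it unimodular\/} if its entries generate $R$ as a right
ideal. A unimodular row $(a_1,\dots,a_n,t)$ is {\it reducible\/} if
$(a_1+tb_1,\dots,a_n+tb_n)$ is unimodular for some $b_i\in R$. Bass's
stable range $\sr(R)$ is the least $n\ge1$ such that all unimodular rows of
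length $n+1$ are reducible.

\head{Definition 4.1.} For $n\ge2$, an element $a\in R$ satisfies
$({\rm B}_n)$ if every unimodular row $(a,a_2,\dots,a_n,t)$ is reducible.
It satisfies $({\rm B}_1)$ if it has right stable range one. We let
$\sr(a)$ be the least $n$ for which $({\rm B}_n)$ holds, or $\infty$ if
there is none. The same invariant computed in $R^{\rm op}$ is $\sr'(a)$.

\head{Lemma 4.2.} (1) {\it $({\rm B}_n)$ implies $({\rm B}_{n+1})$.}\\
(2) $\sr(R)=\sup_a\sr(a)=\sup_a\sr'(a)$.\\
(3) {\it In a direct product $R_1\times R_2$, we have
$\sr((a_1,a_2))=\max\{\sr(a_1),\sr(a_2)\}$.}

\head{Proof.} (1) Let $a_1=a$ and $\sum_{i=1}^{n+1}a_ix_i+ty=1$. Put
$t'=a_{n+1}x_{n+1}+ty$. By $({\rm B}_n)$, some row $(a_i+t'b_i)_{i\le n}$
is unimodular. Then so is $(a_1+tyb_1,\dots,a_n+tyb_n,a_{n+1})$.

(2) This follows from (1) and two standard facts: one-sided inverses are
two-sided when $\sr(R)=1$ [Va$_2$], and $\sr(R)=\sr(R^{\rm op})$ [Va$_1$].

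(3) Each $({\rm B}_n)$ can be checked coordinatewise, so (1) applies. \qed

\bigskip
Our upper bounds come from the following criterion.

\head{Lemma 4.3.} {\it Let $(\alpha,t)$ be a unimodular row, where
$\alpha=(a_1,\dots,a_q)$, and let $g=g^2\in R$ with $1-g\in\sum a_iR$.
Suppose there are a column $z$ and a row $\gamma$ over $R$ with
$\alpha z=0$ and $\gamma z=g$. Then $(\alpha,t)$ is reducible.}

\head{Proof.} Replacing $\gamma$ by $g\gamma$, we may assume
$\gamma=g\gamma$. Write $\alpha x_1+ty=1$ and $\alpha x_2=1-g$. The column
$x=x_1g+x_2$ satisfies $\alpha x+tyg=1$. For $v=x+z(1-\gamma x)$, we have
$\alpha v=\alpha x$ and $\gamma v=g$. Hence $(\alpha+ty\gamma)v=1$. \qed

\bigskip
For a ring $\Lambda$, let $V(\Lambda)$ be the monoid of isomorphism classes
of finitely generated projective modules. We use the following theorem of
Bergman and Dicks ([Be: Theorems 6.2, 6.4], [BD: p.\,315]).

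\medskip\noindent
{\it Let $M$ be a commutative monoid in which $x+y=0$ implies $x=y=0$.
Suppose that $0\ne d\in M$ and that every element of $M$ is a summand of a
multiple of $d$. Then, for any field $k$, there is a $k$-algebra $\Lambda$
with $V(\Lambda)\cong M$.}

\medskip
The construction below also uses an infinite direct sum of which $n-1$
copies, but no fewer, contain a given module as a summand. This device is
modelled on R{\o}rdam's examples in [R{\o}].

\head{Theorem 4.4.} {\it Let $k$ be a field and $2\le n\le\infty$. There
are a stably finite $k$-algebra $R$ and a regular element $a\in R$ with
$\sr(a)=2$ and $\sr'(a)=\sr(R)=n$.}

\head{Proof.} Let $M$ be the commutative monoid generated by $p,c,e$, by
$f_j$ for integers $1\le j\le n-2$, and by $\ell_i$ for $i\ge1$, subject to
$$2p+e=c+e,\qquad j(2p+e)=p+f_j,\qquad (n-1)\ell_i=2p+e .\leqno(4.5)$$
If $n=\infty$, we omit the generators $\ell_i$ and their relations, and
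read $\ell_i$ as $0$ below. The assignments
$$p,e\mapsto1,\qquad c\mapsto2,\qquad f_j\mapsto3j-1,\qquad
\ell_i\mapsto 3/(n-1)$$
define a homomorphism $M\to{\mathbb Q}_{\ge0}$ that is positive on every
generator. Hence $x+y=0$ implies $x=y=0$, and $x+y=x$ implies $y=0$. Every
generator is a summand of a multiple of $d=2p+e$. Thus $M\cong V(\Lambda)$
for some $k$-algebra $\Lambda$. We will need one more property of $M$:

\medskip\noindent
$(*)$ {\it If a sum $w$ of generators involves neither $p$ nor $e$, and
involves each $\ell_i$ fewer than $n-1$ times, then $p$ is not a summand of
$w$ in $M$.}

\medskip\noindent
Indeed, no side of a relation in (4.5) is contained in $w$, so $w$ is the
only sum of generators representing its class.

Choose projective $\Lambda$-modules $P,C,E,F_j,L_i$ representing the
generators. Let $P_1,P_2$ be copies of $P$, and put
$$N_0=P_1\oplus P_2\oplus E,\qquad N_i=C\oplus L_i\quad(i\ge1),\qquad
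W=\bigoplus_{i\ge0}N_i .$$
Write $W=H_r\oplus T_r$, where $H_r=\bigoplus_{i\le r}N_i$ and
$T_r=\bigoplus_{i>r}N_i$. Let $R_r\cong\End_\Lambda(H_r)\times k$ be the
ring of endomorphisms of $W$ that preserve $H_r$ and act on $T_r$ as a
scalar from $k$. These rings form an ascending chain, and we let
$R=\bigcup_rR_r$. Taking the scalar gives a homomorphism
$\varepsilon:R\to k$. Since $x+y=x$ implies $y=0$ in $M$, each $R_r$ is
stably finite, and so is $R$.

The first relation in (4.5) gives $N_0=C'\oplus E'$ with $C'\cong C$ and
$E'\cong E$. Let $a\in R_0$ kill $P_1\oplus P_2$, map $E$ isomorphically
onto $E'$, and act as the identity on $T_0$. Let $a'\in R_0$ kill $C'$ and
invert $a$ on $E'\oplus T_0$. Then $aa'a=a$. By $(*)$, the kernel
$P_1\oplus P_2$ of $a$ is not isomorphic to its cokernel $C$. So $a$ is
regular but not unit-regular, and $\sr(a)\ne1$ by [KL$_2$: Theorem 4.1].
By Theorem 1.2, also $\sr'(a)\ne1$.

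\step{Step 1: $\sr(a)\le2$.} Let $(a,a_2,t)$ be unimodular, with
$a_2\in R_r$ and $\lambda=\varepsilon(a_2)$. The idempotent $g=1-aa'$
projects $W$ onto $C'$. Let $z_0\in R_{r+1}$ kill $(1-g)W$ and map $C'$
isomorphically onto the summand $C$ of $N_{r+1}$. Choose
$\gamma_0\in R_{r+1}$ with $\gamma_0z_0=g$. Since $az_0=z_0$ and
$a_2z_0=\lambda z_0$, Lemma 4.3 applies with $z=(-\lambda z_0,\,z_0)^T$ and
$\gamma=(0,\gamma_0)$.

\step{Step 2: $\sr(R)\le n$.} We may assume $n<\infty$. Let $(\alpha,t)$ be
unimodular, with $\alpha=(a_1,\dots,a_n)$. If $\varepsilon(\alpha)=0$, then
$\varepsilon(t)\ne0$, and we replace $a_1$ by $a_1+t$. So we may assume
that some $\varepsilon(a_i)$ is nonzero. Choose $r$ such that $R_r$
contains all entries of $\alpha$, and let $g$ be the projection onto $H_r$
along $T_r$. Then $1-g=\varepsilon(a_i)^{-1}a_i(1-g)\in a_iR$.

On $T_r^{\,n}$, the map $\alpha:W^n\to W$ is given by the nonzero scalar
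row $\varepsilon(\alpha)$. For $r'>r$, it therefore kills a direct summand
of $H_{r'}^{\,n}$ isomorphic to
$$(L_{r+1}\oplus\cdots\oplus L_{r'})^{n-1}\cong N_0^{\,r'-r}.$$
For large $r'$, this module has a direct summand isomorphic to $H_r$. We
obtain maps $z:H_r\to H_{r'}^{\,n}$ and $\gamma:H_{r'}^{\,n}\to H_r$ with
$\alpha z=0$ and $\gamma z={\rm id}$. Extended by zero, they become a
column and a row over $R_{r'}$ with $\gamma z=g$. Lemma 4.3 now shows that
$(\alpha,t)$ is reducible.

\step{Step 3: $\sr'(a)>j+1$ for every integer $1\le j\le n-2$.} Put
$G=E\oplus T_0$, so that $W=P_1\oplus P_2\oplus G$. By (4.5), we can write
$N_0^{\,j}=P'\oplus F'$ with $P'\cong P$ and $F'\cong F_j$. Let
$a_2,\dots,a_{j+1}\in R_0$ be the components of a map $W\to N_0^{\,j}$ that
kills $P_2\oplus G$ and takes $P_1$ isomorphically onto $P'$. Let
$s\in R_0$ be the projection onto $P_2$. The projection onto $G$ is $a'a$,
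and the projection onto $P_1$ lies in $\sum_{i\ge2}Ra_i$. Hence
$$Ra+Ra_2+\cdots+Ra_{j+1}+Rs=R .$$
The column $\alpha=(a,a_2,\dots,a_{j+1})^T$ defines a map $W\to W^{j+1}$,
and
$$Q:=W^{j+1}/\alpha(P_1\oplus G)\cong C\oplus F_j\oplus T_0^{\,j}.$$
Suppose $\sr'(a)\le j+1$. Then $\alpha+\beta s$ has a left inverse for some
column $\beta$. This map agrees with $\alpha$ on $P_1\oplus G$, so its left
inverse takes $\alpha(P_1\oplus G)$ into $P_1\oplus G$. Passing to
quotients, we get a split monomorphism $P_2\to Q$. Since $P_2$ is finitely
generated, $p$ is then a summand of
$$c+f_j+j\sum_{i=1}^r(c+\ell_i)$$
for some $r$. As $j<n-1$, this contradicts $(*)$.

\medskip
Step 1 gives $\sr(a)=2$. Step 3, together with $\sr'(a)\ne1$, gives
$\sr'(a)\ge n$. Finally, $\sr'(a)\le\sr(R)\le n$ by Lemma 4.2(2) and
Step 2. \qed

\head{Proof of Theorem 1.3.} The restriction on $(m,n)$ is the Symmetry
Theorem, and $(1,1)$ occurs in any field. For $m,n\ge2$, let $(R',a')$ and
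$(R'',a'')$ be the examples of Theorem 4.4 for $m$ and $n$ respectively. By
Lemma 4.2, the element $(a',a'')$ of $(R')^{\rm op}\times R''$ has all the
required properties. \qed

\sect{\S5. \ Matrices Over Commutative Domains}

In this section we prove Theorem 1.4. The method is Vaserstein's comparison
of stable range with topological dimension [Va$_1$], combined with standard
facts on Euler classes [MS].

Fix $n\ge3$ and put $d=6n-12$. Let $\Sph^2\subset\RR^3$ be the unit sphere,
with coordinates $x_1,x_2,x_3$, and let $\Ball^d$ be the closed unit ball
in $\RR^d$, with variable point $\xi$. The space $X=\Sph^2\times\Ball^d$
has dimension $6n-10$. Consider the nowhere vanishing columns
$$v=(x_1,\,x_2,\,x_3)^T,\qquad
u=\bigl(x_1^3-3x_1x_2^2,\ 3x_1^2x_2-x_2^3,\ x_3\bigr)^T .$$
Our matrix is $A=vu^T$; only the coefficient ring will depend on $n$.

Write $\theta^m$ for the trivial real vector bundle of rank $m$. Bundle
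maps are real linear and continuous, and are called injective if they are
injective on every fibre. Bundles on $\Sph^2$ are also viewed as bundles on
$X$. The oriented plane bundles $L=v^\perp$ and $L'=u^\perp$ in $\theta^3$
are hermitian line bundles. Here $L$ is the tangent bundle of $\Sph^2$, and
$L'$ is its pullback by the map $u/|u|$ of degree $3$. So their Euler
numbers are $2$ and $6$, and we may identify $L'$ with $L^{\otimes3}$.
(Tensor products are over ${\mathbb C}$.)

A bundle map $\varphi:L\to\theta^m$ has the form
$w\mapsto(\langle w,\varphi_j\rangle)_j$ for sections $\varphi_j$ of $L$,
where $\langle\,,\rangle$ is the real inner product. Put
$$\kappa(\varphi)=\sum_j\varphi_j\otimes\varphi_j ,$$
a section of $L^{\otimes2}$. In a unitary coordinate on a fibre,
$\varphi^*\varphi$ is the map
$w\mapsto\frac12\bigl(\sum|\varphi_j|^2w+\kappa(\varphi)\bar w\bigr)$. Its
eigenvalues are therefore
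$${\textstyle\frac12\bigl(\sum_j|\varphi_j|^2\pm|\kappa(\varphi)|\bigr).}
\leqno(5.1)$$

\head{Construction 5.2.} Both $L$ and $L'$ are stably trivial as real
bundles. Hence $\Hom_\RR(L,\theta^{d/2})$ and
${\mathbb C}^{d/2}\otimes L'$ are stably trivial of real rank $d>2$ over
$\Sph^2$, and so they are trivial. Choose trivializations over $\Sph^2$,
$$\tau:\theta^d\to\Hom_\RR(L,\theta^{d/2}),\qquad
\iota:{\mathbb C}^{d/2}\otimes L'\to\theta^d .$$
We take them real analytic, by approximating continuous frames with
polynomial maps and projecting back into the bundles. Identify $\RR^d$ with
${\mathbb C}^{d/2}$, and define four bundle maps over $X$:
$$\begin{array}{ll}
\phi=\tau(\xi):L\to\theta^{d/2},&\quad
\sigma=(1-|\xi|^2+\mu)\,{\rm id}_L-\phi^*\phi,\\[4pt]
\psi:L'\to\theta^d,\ \ \psi(w)=\iota(\xi\otimes w),&\quad
\sigma'=(1-|\xi|^2)\,{\rm id}_{L'},
\end{array}$$
where $\mu$ is the largest eigenvalue of $\phi^*\phi$. We regard a map on
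$L$ or $L'$ as a matrix of functions on $X$ by letting it vanish on the
orthogonal line.

Let $S_0\subseteq C(X,\RR)$ be the $\RR$-algebra generated by the
coordinate functions and the entries of these four matrices. Let $S$ be
obtained by inverting all elements of $S_0$ that have no zero on $X$. Then
$S$ is noetherian. By (5.1), its elements are real analytic on the dense
open set where $|\xi|<1$ and $\kappa(\phi)\ne0$. This set is connected,
since its fibre over each point of $\Sph^2$ is the complement of a complex
quadric in a convex open set. Hence $S$ is a domain.

The ring $S$ is dense in $C(X,\RR)$ by the Stone--Weierstrass Theorem. A
matrix $\alpha$ over $S$ is left invertible iff it is injective at every
point, a left inverse being $(\alpha^T\alpha)^{-1}\alpha^T$. Finally, $A$
is regular in $\M_3(S)$, since $A\,(|u|^{-2}A^T)\,A=A$.

\bigskip
The next lemma translates stable range conditions into statements about
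bundles. The perturbation argument in part (1) is standard; compare [Ri].

\head{Lemma 5.3.} {\it Let $(B,U,V)$ be either $(A,L',L)$ or $(A^T,L,L')$.
Let $q\ge2$ and $m=3(q-1)$.}

\medskip\noindent
(1) {\it Suppose that, for every bundle map $\varphi:U\to\theta^m$, the map
$(0,\varphi):U\to V\oplus\theta^m$ is a uniform limit of injective bundle
maps. Then $\sr'(B)\le q$ in $\M_3(S)$.}

\smallskip\noindent
(2) {\it Suppose that $\sr'(B)\le q$. Let $\varphi:U\to\theta^m$ and
$s:U\to U$ have entries in $S$, with $\ker\varphi\cap\ker s=0$ at every
point. Then there is an injective bundle map
$(h,\varphi'):U\to V\oplus\theta^m$ that agrees with $(0,\varphi)$ on
$\ker s$ at every point.}

\head{Proof.} In both cases, $B$ kills $U$ and maps the line $U^\perp$
isomorphically onto the line $V^\perp$. A column of length $q$ over
$\M_3(S)$ with first entry $B$ is a matrix $\alpha=\binom{B}{\Phi}$ with
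$\Phi\in\M_{m,3}(S)$.

(1) Let $\alpha$ be such a column, and suppose $y\alpha+zs=I_3$ with
$s,z\in\M_3(S)$ and $y\in\M_{3,3q}(S)$. Keep $\alpha$ unchanged on
$U^\perp$, and replace its restriction $(0,\Phi|_U)$ to $U$ by a nearby
injective map into $V\oplus\theta^m$. The resulting map is injective: the
$V^\perp$-component shows that any vector in its kernel lies in $U$. Since
injectivity is an open condition and $S$ is dense, there is a left
invertible matrix $\alpha+\delta$ over $S$ with $\|\delta y\|<1$ on $X$.
Then $I+\delta y$ is invertible over $S$, and
$$(I+\delta y)^{-1}(\alpha+\delta)=\alpha+(I+\delta y)^{-1}\delta z\,s$$
is left invertible, as required.

(2) Let $\alpha=\binom{B}{\varphi}$. The matrix $\binom{\alpha}{s}$ is
injective at every point, so it is left invertible. By hypothesis, some
$\alpha'=\alpha+\beta s$ is left invertible. Since $s$ and $\varphi$ vanish
on $U^\perp$, the map $\alpha'$ takes $U^\perp$ onto $V^\perp\oplus0$.
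Factoring out these two lines gives an injective map
$U\to V\oplus\theta^m$, which equals $(0,\varphi)$ on $\ker s$. \qed

\bigskip
Both lower bounds will come from one topological fact.

\head{Lemma 5.4.} {\it Let $N$ be a complex line bundle on a closed
manifold $Y$, and let $(\eta,g)$ be a nowhere zero section of
$N\oplus\theta^d$ over $Y\times\Ball^d$. Suppose that the segment from
$g(y,\xi)$ to $\xi$ avoids $0$ whenever $|\xi|=1$. Then the Euler class
$e(N)\in H^2(Y;{\mathbb Z})$ vanishes.}

\head{Proof.} Over the boundary, the linear homotopy joins $(\eta,g)$ to
$(0,\xi)$ through nowhere zero sections. So the relative Euler class of
$(0,\xi)$ in $H^{d+2}(Y\times\Ball^d,\,Y\times\Sph^{d-1};{\mathbb Z})$ is
zero. By the product formula for Thom classes, this class is the cross
product of $e(N)$ with a generator of
$H^d(\Ball^d,\Sph^{d-1};{\mathbb Z})$. Cross product with that generator is
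an isomorphism. \qed

\head{Proof of Theorem 1.4.} Transposition is an anti-automorphism of
$\M_3(S)$, so $\sr(A)=\sr'(A^T)$ and $\sr(A^T)=\sr'(A)$. We prove four
inequalities.

\step{Step 1: $\sr'(A^T)\le n$.} Let $m=3n-3$ and $\varphi:L\to\theta^m$.
The bundle $\Hom_\RR(L,\theta^m)$ has rank $6n-6>\dim X$. By general
position, we may perturb $\varphi$ slightly so that it is nowhere zero. By
(5.1), $\kappa(\varphi)$ is then nonzero wherever $\varphi$ fails to be
injective. Thus, for every $\epsilon>0$, the map
$$L\to L^{\otimes3}\oplus\theta^m,\qquad
w\mapsto\bigl(\epsilon\,\kappa(\varphi)\otimes w,\ \varphi(w)\bigr)$$
is injective. Lemma 5.3(1) applies.

\step{Step 2: $\sr'(A^T)>n-1$.} Suppose not. For $q=n-1$, we have $m=d/2$.
Where $|\xi|<1$, the map $\sigma$ is positive definite. Where $|\xi|=1$, we
have $\mu>0$, and $\ker\sigma$ is the $\mu$-eigenspace of $\phi^*\phi$. This
is a nonzero space on which $\phi$ is injective. Lemma 5.3(2) therefore
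gives an injective map $(h,\phi'):L\to L^{\otimes3}\oplus\theta^{d/2}$ with
$\phi'=\phi$ on $\ker\sigma$. In particular, no convex combination of
$\phi$ and $\phi'$ vanishes at a point with $|\xi|=1$. So $g=\tau^{-1}(\phi')$
satisfies the boundary condition of Lemma 5.4.

Split $h$ into its complex linear and antilinear parts. These are sections
$h_+$ of $L^{\otimes2}$ and $h_-$ of $L^{\otimes4}$, and
$\det h=|h_+|^2-|h_-|^2$. Put
$$\eta=h_+\otimes h_++|h_-|\,h_- ,$$
a section of $L^{\otimes4}$. At a zero of $g$, the map $h$ is injective, so
$|h_+|\ne|h_-|$ and $\eta\ne0$. Lemma 5.4, with $Y=\Sph^2$, gives
$e(L^{\otimes4})=0$. But this bundle has Euler number $8$.

\step{Step 3: $\sr'(A)\le2n-2$.} Here $m=6n-9$. The non-injective linear
maps $\RR^2\to\RR^{m+2}$ form a union of two submanifolds, each of
codimension at least $m+1>\dim X$. By general position, the injective
bundle maps $L'\to L\oplus\theta^m$ are dense. Lemma 5.3(1) applies.

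\step{Step 4: $\sr'(A)>2n-3$.} Suppose not. For $q=2n-3$, we have $m=d$.
Since $\psi$ is injective where $\xi\ne0$, Lemma 5.3(2) applies to $\psi$
and $\sigma'$. It gives an injective map $(h,\psi'):L'\to L\oplus\theta^d$
with $\psi'=\psi$ where $|\xi|=1$.

Let $\pi:Y\to\Sph^2$ be the unit circle bundle of $L'$. For $w\in Y$, the
map $j_w:\xi\mapsto\iota(\xi\otimes w)$ is a linear automorphism of $\RR^d$.
Evaluating $h$ and $\psi'$ at the point $(\pi(w),\xi)$, put
$$\eta(w,\xi)=h(w),\qquad g(w,\xi)=j_w^{-1}\bigl(\psi'(w)\bigr).$$
Then $(\eta,g)$ is a nowhere zero section of $\pi^*L\oplus\theta^d$ over
$Y\times\Ball^d$, and $g(w,\xi)=\xi$ for $|\xi|=1$. By Lemma 5.4,
$\pi^*e(L)=0$. By the Gysin sequence, the kernel of $\pi^*$ on
$H^2(\Sph^2;{\mathbb Z})={\mathbb Z}$ is generated by $e(L')=6$. It does not
contain $e(L)=2$, and this contradiction completes the proof. \qed

\sect{\S6. \ Open Questions}

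Of the four sets of multipliers in [KL$_2$: Remark 3.11], Theorem 3.4
covers the units and the idempotents. For the regular elements and the
squares, Theorem 3.5 gives symmetry for rings, but we have neither a proof
nor a counterexample for single elements.

\head{Question 6.1.} {\it Let $\Sigma$ be the set of regular elements of
$R$, or the set of squares. Must a right $\Sigma$-stable element be left
$\Sigma$-stable?}

\bigskip
By Theorem 1.3, the equation $\sr(a)=2$ puts no upper bound on $\sr'(a)$ in
a general ring. In the examples of \S5, the difference of the two
invariants is unbounded, while their ratio tends to $2$.

\head{Question 6.2.} {\it Does $\sr(A^T)\le2\,\sr(A)$ hold for every square
matrix $A$ over a commutative ring?}

\bigskip
By Theorem 1.4, the factor $2$ could not be lowered.

\begin{thebibliography}{APP}
\small

\bibitem[APP]{APP} P.~Ara, G.\,K.~Pedersen and F.~Perera, {\it An infinite
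analogue of rings with stable rank one}, J. Algebra {\bf 230} (2000),
608--655.

\bibitem[Ba]{Ba} H.~Bass, {\it K-theory and stable algebra}, Publ. Math.
IH\'ES {\bf 22} (1964), 5--60.

\bibitem[Be]{Be} G.\,M.~Bergman, {\it Coproducts and some universal ring
constructions}, Trans. Amer. Math. Soc. {\bf 200} (1974), 33--88.

\bibitem[BD]{BD} G.\,M.~Bergman and W.~Dicks, {\it Universal derivations
and universal ring constructions}, Pacific J. Math. {\bf 79} (1978),
293--337.

\bibitem[Ca]{Ca} G.~C\u{a}lug\u{a}reanu, {\it On unit stable range one
matrices}, arXiv:2104.03994.

\bibitem[Ch]{Ch} H.~Chen, {\it Rings with many idempotents}, Int. J. Math.
Math. Sci. {\bf 22} (1999), 547--558.

\bibitem[GM]{GM} K.\,R.~Goodearl and P.~Menal, {\it Stable range one for
rings with many units}, J. Pure Appl. Algebra {\bf 54} (1988), 261--287.

\bibitem[KL$_1$]{KL1} D.~Khurana and T.\,Y.~Lam, {\it Rings with internal
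cancellation}, J. Algebra {\bf 284} (2005), 203--235.

\bibitem[KL$_2$]{KL2} D.~Khurana and T.\,Y.~Lam, {\it Ring elements of
stable range one}, arXiv:2404.13251.

\bibitem[MM]{MM} P.~Menal and J.~Moncasi, {\it $K_1$ of von Neumann regular
rings}, J. Pure Appl. Algebra {\bf 33} (1984), 295--312.

\bibitem[MS]{MS} J.~Milnor and J.~Stasheff, {\it Characteristic Classes},
Ann. of Math. Studies {\bf 76}, Princeton Univ. Press, 1974.

\bibitem[Ri]{Ri} M.\,A.~Rieffel, {\it Dimension and stable rank in the
K-theory of $C^*$-algebras}, Proc. London Math. Soc. {\bf 46} (1983),
301--333.

\bibitem[Ro]{Ro} O.~Romaniv, {\it Clear rings, unit-regular stable range
one, and Peirce--Schur decompositions}, arXiv:2612.09557.

\bibitem[R{\o}]{Ror} M.~R{\o}rdam, {\it Stability of $C^*$-algebras is not
a stable property}, Doc. Math. {\bf 2} (1997), 375--386.

\bibitem[Si]{Si} F.~Siddique, {\it Block generalized inverses in skew
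corner pairs}, arXiv:2611.20370.

\bibitem[Va$_1$]{Va1} L.\,N.~Vaserstein, {\it Stable rank of rings and
dimensionality of topological spaces}, Funct. Anal. Appl. {\bf 5} (1971),
102--110.

\bibitem[Va$_2$]{Va2} L.\,N.~Vaserstein, {\it Bass's first stable range
condition}, J. Pure Appl. Algebra {\bf 34} (1984), 319--330.

\end{thebibliography}
\end{document}
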